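\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\PA{{\widehat A}}
\def\PK{{\widehat K}}
\def\PT{{\widehat T}}
\def\Pj{{\widehat\jmath}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\theoremstyle{definition}
\newtheorem{rema}[lemm]{Remark}
\newtheorem{exam}[lemm]{Example}

\begin{document}
\title[A short proof of the Jiang--Sun theorem]{A short proof of the Jiang--Sun theorem on cohomological support loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety of general type whose general Albanese fibers are curves. By a theorem of Jiang and Sun, $\Pic^0(X)$ is generated by the components of $V^0(\omega_X)$, translated to the origin. We give a short proof, which reduces the statement to Noether's formula on a fibered surface.
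\end{abstract}

\maketitle

\section{Introduction}
In \cite[Theorem 1.1]{JS}, Jiang and Sun extended a theorem of Chen and Hacon \cite[Theorem 1]{CH} from maximal Albanese dimension to Albanese fiber dimension one. They applied it to show that the $4$-canonical map of such a variety of general type is birational. We give a short proof of their result:

\begin{theo}\label{theo}
Let $X$ be a smooth complex projective variety of general type, with $\dim X\geq 2$, whose Albanese image has dimension $\dim X-1$. Then $\Pic^0(X)$ is generated by the translates through $0$ of the irreducible components of $V^0(\omega_X)$.
\end{theo}

The idea is to compute one degree in two ways. If the theorem fails, then $a_{X*}\omega_X$ has degree $0$ on every translate of some curve $C$ in the Albanese variety, and the Albanese image is a union of such translates. Over a general one lies a smooth surface $S\subset X$, and $K_{S/C}=K_X|_S$ is big. Noether's formula then shows that the same degree is positive.

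The proof in \cite{JS} passes to \'etale covers and studies their Albanese maps. It relies on the Chen--Hacon theorem, the structure theorems of Green--Lazarsfeld and Simpson, Koll\'ar's decomposition theorem, the semipositivity of direct images, and a result of \cite{CDJ} on one-dimensional components of $V^0$. Jiang \cite[Theorem 1.3]{J} later found another approach, based on the decomposition of Hodge modules in \cite{PPS}. It allows fibers of higher dimension, but assumes an infinitesimal Torelli condition which fails for hyperelliptic curves of genus $\geq 3$. We do not appeal to any of these results. From generic vanishing theory we take only Hacon's inclusions $V^i\subset V^0$ and Mukai's inversion formula.

Several ingredients come from earlier work. Restricting to the abelian subvariety $K$ below is an idea of \cite{CH}. Homogeneous bundles and their degree on a curve appear in the first step of the proof of \cite[Proposition 3.2]{JS}, where they show that the Albanese fibers are connected. Lemma \ref{surface} is a variant of the classical inequality of Arakelov and Parshin, and its proof follows the usual one (cf.\ \cite{B} and \cite[III.18]{BHPV}). Our observation is that the bigness of $K_X$ makes this degree strictly positive, whether or not the fibers are connected, so that no further step is needed.

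Section 2 collects the standard facts that we use. In Section 3 we prove Theorem \ref{theo} in the more general form of \cite[Theorem 3.3]{JS}, where the morphism need not be the Albanese morphism.

\section{Notations and Preliminaries}
We work over $\mathbb C$, and varieties are irreducible. The Albanese morphism of $X$ is written $a_X$. The dual of an abelian variety $A$ is $\PA=\Pic^0(A)$, and the dual of a homomorphism $j$ is $\Pj$. For a coherent sheaf $\cF$ on $A$ we put
$$V^i(\cF)=\{P\in\PA\mid H^i(A,\cF\otimes P)\neq 0\}.$$
For a morphism $\alpha\colon X\to A$ we put $V^0(\omega_X,\alpha)=V^0(\alpha_*\omega_X)$, and we omit $\alpha$ when $\alpha=a_X$.

A translate through $0$ of an irreducible closed subset $W\subset\PA$ is a set $W-w$ with $w\in W$. Any family of such sets generates an abelian subvariety, which does not depend on the chosen points $w$. We call a vector bundle on $A$ \emph{homogeneous} if it is zero or a successive extension of line bundles in $\Pic^0(A)$. Such a bundle has degree $0$ on every curve.

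The following is due to Hacon \cite[Corollaries 3.2 and 4.2]{H}.\footnote{Corollary 4.2 is stated there for $\alpha=a_X$, which is the case needed for Theorem \ref{theo}. Its proof applies unchanged to any $\alpha$.}

\begin{theo}\label{hacon}
If $\alpha\colon X\to A$ is a morphism from a smooth projective variety to an abelian variety, then $V^i(\alpha_*\omega_X)\subset V^0(\alpha_*\omega_X)$ for all $i$.
\end{theo}

Let $\cP_A$ be the Poincar\'e bundle on $A\times\PA$. The Fourier--Mukai functors between the bounded derived categories of coherent sheaves are
$$\Phi_A=R\pr_{\PA*}(\cP_A\otimes\pr_A^*(\,\cdot\,)),\qquad \Psi_A=R\pr_{A*}(\cP_A\otimes\pr_{\PA}^*(\,\cdot\,)).$$
Mukai's inversion formula \cite[Theorem 2.2]{M} reads:

\begin{theo}\label{mukai}
$\Psi_A\circ\Phi_A\simeq(-1_A)^*[-\dim A]$.
\end{theo}

Let $u\colon S\to B$ be a morphism from a smooth projective surface onto a smooth curve, with connected general fiber of genus $g$. Write $e(S)$ for the topological Euler characteristic. We use three classical formulas:
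\begin{equation}\label{classical}
\begin{gathered}
12\chi(\cO_S)=K_S^2+e(S),\qquad e(S)\geq 4(g-1)(g(B)-1),\\
R^1u_*\omega_S\simeq\omega_B.
\end{gathered}
\end{equation}
The first is Noether's formula, the second is \cite[Proposition III.11.4]{BHPV}, and the third is relative duality \cite[III.12]{BHPV}.

Finally, direct images commute with restriction to a general member of a family (cf.\ \cite[Proposition 4.1]{LPS}).

\begin{lemm}\label{basechange}
Let $Z\xrightarrow{\beta}W\to Y$ be morphisms of varieties with $\beta$ proper, and let $\cG$ be a coherent sheaf on $Z$. Then $(\beta_*\cG)|_{W_y}\simeq\beta_{y*}(\cG|_{Z_y})$ for general $y\in Y$.
\end{lemm}
\begin{proof}
After shrinking $Y$, we may assume that $Y$ is affine and that $\cG$ and all $R^i\beta_*\cG$ are flat over $Y$. Over an affine open subset of $W$, a \v Cech complex of $\cG$ is then a bounded complex of flat $\cO(Y)$-modules with flat cohomology. The cohomology of such a complex commutes with any base change.
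\end{proof}

\section{Proof of Theorem \ref{theo}}
The two lemmas below give the two computations of the degree.

\begin{lemm}\label{homogeneous}
Let $j\colon K\hookrightarrow A$ be an abelian subvariety, and let $\cF$ be a coherent sheaf on $A$ such that $\Pj(V^i(\cF))$ is finite for all $i$. Then for every $a\in A$, the restriction of $\cF$ to $a+K\simeq K$ is a homogeneous vector bundle.
\end{lemm}
\begin{proof}
Translating $\cF$ does not change the loci $V^i(\cF)$, so we may take $a=0$. By Theorem \ref{mukai}, $\cF\simeq\Psi_A(M)$ with $M=\Phi_A((-1_A)^*\cF)[\dim A]$. By cohomology and base change, $M$ is supported on $-\bigcup_iV^i(\cF)$. Hence the complex $N=R\Pj_*M$ has finite support. Since $(j\times\id)^*\cP_A\simeq(\id\times\Pj)^*\cP_K$ on $K\times\PA$, base change and the projection formula give the standard identity
$$Lj^*\Psi_A(M)\simeq\Psi_K(N).$$
The functor $\Psi_K$ sends the skyscraper sheaf at $P\in\PK$ to the line bundle $P$. It therefore sends every sheaf of finite length to a homogeneous vector bundle placed in degree $0$. Thus $j^*\cF\simeq\cH^0(\Psi_K(N))\simeq\Psi_K(\cH^0(N))$ is homogeneous.
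\end{proof}

In the next lemma, the fibers of $f$ may be disconnected.

\begin{lemm}\label{surface}
Let $f\colon S\to C$ be a morphism from a smooth connected projective surface onto a smooth curve. If $K_{S/C}=K_S-f^*K_C$ is big, then $\deg f_*\omega_{S/C}>0$.
\end{lemm}
\begin{proof}
Contracting a $(-1)$-curve in a fiber preserves both $f_*\omega_{S/C}$ and the bigness of $K_{S/C}$. So we may assume that the fibers contain no $(-1)$-curve.

We claim that $K_{S/C}$ is then nef. Suppose that $K_{S/C}\cdot\Gamma<0$ for an irreducible curve $\Gamma$. A multiple of $K_{S/C}$ is effective, so $\Gamma^2<0$, and adjunction gives $2p_a(\Gamma)-2<f^*K_C\cdot\Gamma$. By the Hurwitz formula on its normalization, $\Gamma$ cannot dominate $C$. So $\Gamma$ lies in a fiber, $K_S\cdot\Gamma<0$, and $\Gamma$ is a $(-1)$-curve. This proves the claim. Being nef and big, $K_{S/C}$ satisfies $K_{S/C}^2>0$.

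Let $S\xrightarrow{u}B\to C$ be the Stein factorization of $f$. Let $d$ be the degree of $B\to C$, and let $g$ be the genus of a general fiber of $u$. We have $g\geq 2$ because $K_{S/C}$ is big. Put $b=g(B)-1$ and $c=d\,(g(C)-1)$, so that $b\geq c$ by the Hurwitz formula. The bundle $f_*\omega_{S/C}$ has rank $gd$. Riemann--Roch on $C$ and the Leray spectral sequence for $u$ give
$$\deg f_*\omega_{S/C}=\chi(u_*\omega_S)-gc=\chi(\cO_S)+b-gc\geq\chi(\cO_S)-(g-1)c,$$
since $\chi(R^1u_*\omega_S)=\chi(\omega_B)=b$. By (\ref{classical}) we also have $12\chi(\cO_S)\geq K_S^2+4(g-1)c$. Therefore
\[12\deg f_*\omega_{S/C}\geq K_S^2-8(g-1)c=K_{S/C}^2>0.\qedhere\]
\end{proof}

Theorem \ref{theo} is the case $\alpha=a_X$ of the following statement.

\begin{theo}\label{general}
Let $\alpha\colon X\to A$ be a morphism from a smooth projective variety of general type to an abelian variety, with $\dim\alpha(X)=\dim X-1$. Then $\PA$ is generated by the translates through $0$ of the irreducible components of $V^0(\omega_X,\alpha)$.
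\end{theo}
\begin{proof}
Put $Y=\alpha(X)$ and $\cF=\alpha_*\omega_X$. Since $K_X$ is big, a general fiber of $X\to Y$ is a disjoint union of smooth curves of genus $\geq 2$. Hence the support of $\cF$ is $Y$.

Suppose that the translates generate an abelian subvariety $\PT\neq\PA$, where $\PT=0$ if $V^0(\cF)$ is empty. Let $j\colon K\hookrightarrow A$ be dual to the quotient map $\PA\to\PA/\PT$. Then $\dim K\geq 1$, and $\Pj$ contracts each component of $V^0(\cF)$ to a point. By Theorem \ref{hacon} and Lemma \ref{homogeneous}, $\cF|_{y+K}$ is a non-zero homogeneous vector bundle for every $y\in Y$. Fix a smooth projective curve $C\subset K$. We obtain
\begin{equation}\label{zero}
Y+K=Y\qquad\text{and}\qquad\deg(\cF|_{y+C})=0\quad\text{for all }y\in Y.
\end{equation}

In particular, there is a surjective morphism
$$\mu\colon X\times C\to Y,\qquad\mu(x,z)=\alpha(x)-z.$$
Let $S$ be its fiber over a general point $y\in Y$, and let $\iota\colon S\to X$ and $f\colon S\to C$ be the projections. The map $\iota$ is injective, with image $\alpha^{-1}(y+C)$. By generic smoothness, $S$ is smooth of pure dimension $2$ and has trivial normal bundle in $X\times C$. Adjunction gives
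$$\omega_{S/C}\simeq\iota^*\omega_X.$$
The morphism $\beta=(\mu,\pr_C)\colon X\times C\to Y\times C$ is the base change of $X\to Y$ by the addition map $\sigma\colon Y\times C\to Y$. The map $\sigma$ is flat, since it differs from $\pr_Y$ by an automorphism of $Y\times C$. Viewing $\cF$ as a sheaf on $Y$, we get $\beta_*\pr_X^*\omega_X\simeq\sigma^*\cF$. We restrict this to $\{y\}\times C$ by Lemma \ref{basechange} and find
\begin{equation}\label{restriction}
f_*\omega_{S/C}\simeq\cF|_{y+C}.
\end{equation}

It remains to check that Lemma \ref{surface} applies to each connected component $S_i$ of $S$. Write $mK_X\sim H+E$ with $m>0$, $H$ ample and $E$ effective. Let $Z\subsetneq X$ be a closed subset containing $E$ and the locus where $X\to Y$ is not smooth; these choices do not depend on $y$. Since $\dim(Z\times C)\leq\dim Y+1$ and $y$ is general, $S\cap(Z\times C)$ has dimension at most $1$. So the surface $\iota(S_i)$ is not contained in $Z$. It is therefore not contained in a fiber of $\alpha$, which means that $f(S_i)=C$. It is not contained in $E$ either, so $mK_{S_i/C}\sim(\iota^*H+\iota^*E)|_{S_i}$ is big. Lemma \ref{surface} now gives
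$$\deg f_*\omega_{S/C}=\sum_i\deg f_*\omega_{S_i/C}>0.$$
This contradicts (\ref{zero}) and (\ref{restriction}).
\end{proof}

\begin{rema}
The general type case of the Chen--Hacon theorem, which is an input in \cite{JS}, now follows. If $X$ is of general type and of maximal Albanese dimension, apply Theorem \ref{general} to $a_X\circ\pr_X$ on $X\times D$, where $D$ is a curve of genus $2$. The locus $V^0$ is unchanged, by the K\"unneth formula.
\end{rema}

The general type assumption cannot be weakened to the assumption that $\alpha$ factors through the Iitaka fibration.

\begin{exam}
Let $D\to E$ be a double cover of an elliptic curve, branched at two points, and let $E'$ be an elliptic curve. Let $X$ be the quotient of $D\times E'$ by the free involution which is the covering involution on $D$ and a translation of order $2$ on $E'$. Then $\kappa(X)=1$, and the induced map $\alpha\colon X\to E$ is the Iitaka fibration. Taking invariants gives $\alpha_*\omega_X\simeq\omega_E$, so $V^0(\omega_X,\alpha)=\{0\}$. In particular, the extension to varieties not of general type stated in the arXiv version of \cite[Theorem 4.2]{JS} needs a further hypothesis when the fibers have genus $1$.
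\end{exam}

\end{document}
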